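\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\mP{\mathbb P}\def\mE{\mathbb E}\def\bP{\mathbf P}\def\bE{\mathbf E}
\def\sL{\mathscr L}\def\eps{\varepsilon}\def\p{\partial}
\def\dif{\,\mathrm d}\def\e{\mathrm e}\def\ii{\mathrm i}\def\1{\mathbf 1}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[Heat kernels for stable operators with random drift]
{Heat kernels for one-dimensional stable operators with random drift of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
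We consider a possibly non-symmetric $\alpha$-stable operator on the line, perturbed by a
bounded random drift with finite range of dependence. No smallness or structure is required
of the drift. Under an explicit condition on the jump kernel, which reads $1<\alpha<3/2$ in
the symmetric case, we construct the stationary invariant density and prove two-sided heat
kernel estimates for all times, together with a uniform local limit theorem. The threshold
$3/2$ is sharp. The main tool is a deterministic bound on the dependence of the invariant
density on the drift.

\bigskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:}
Primary 35K08, 60K37, 60J35; Secondary 47G20, 60G52

\medskip
\noindent{\bf Keywords and Phrases:} Heat kernel estimates, non-symmetric nonlocal operator,
random environment, invariant measure
\end{abstract}

\maketitle

\section{Introduction}

This paper is about what happens to two-sided heat kernel estimates for non-symmetric
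nonlocal operators at large times, when the medium is random.

Throughout, $\alpha\in(1,2)$, $\kappa_\pm>0$, and $J(z):=\kappa_\pm|z|^{-1-\alpha}$ for
$\pm z>0$. For $b\in C_b^\infty(\R)$ let
\begin{equation}\label{op}
\sL^bf(x):=\int_\R\big(f(x+z)-f(x)-zf'(x)\big)J(z)\dif z+b(x)f'(x).
\end{equation}
This is the generator of the solution to
\begin{equation}\label{sde}
X^x_t=x+\int_0^tb(X^x_u)\dif u+Z_t,
\end{equation}
where $Z$ is the centered $\alpha$-stable process with L\'evy density $J$. We write $P_t$ and
$p(t,x,y)$ for the semigroup and the heat kernel of $\sL^b$, and
$q_t(x)\asymp t(t^{1/\alpha}+|x|)^{-1-\alpha}$ for the density of $Z_t$.

Levi's method gives $p(t,x,y)\asymp q_t(y-x)$ on bounded time intervals. Chen and Zhang
\cite{CZ1,CZ2} developed it for very general non-symmetric L\'evy-type operators. The
constants so obtained blow up with the time horizon, and they must: at length scale $\ell$ the
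drift has effective size $\ell^{\alpha-1}$, and it may for instance confine the process. We
ask what happens for a typical drift.

Let $\xi=(\xi_k)_{k\in\Z}$ be i.i.d.\ with values in a measurable space $S$. We use $\bP,\bE$
for $\xi$, and $\mP,\mE$ for the independent process $Z$. Our assumption on the drift is:
\begin{enumerate}
\item[\bf (B)] For some $r_0\in\mathbb N$ and some measurable function $\mathfrak b$,
$$
b(x)=\mathfrak b(x-k;\xi_{k-r_0},\dots,\xi_{k+r_0}),\qquad x\in[k,k+1),\ k\in\Z.
$$
The function $b$ is smooth, and $b$ and each of its derivatives are bounded uniformly in
$x\in\R$ and $\xi\in S^\Z$.
\end{enumerate}
The basic example, with bounded real $\xi_k$ and $\varphi\in C_c^\infty(\R)$, is
\begin{equation}\label{alloy}
b(x)=\sum_{k\in\Z}\xi_k\varphi(x-k).
\end{equation}

\begin{definition}
A measurable field $f(x)=f(x,\xi)$ is \emph{stationary} if
$f(x+1,\xi)=f(x,(\xi_{k+1})_k)$. A \emph{stationary invariant density} is a stationary field
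$\rho\geq0$ with $\bE\int_0^1\rho=1$ such that $\rho(x)\dif x$ is a.s.\ invariant for $(P_t)$.
\end{definition}

Such a $\rho$ is the same thing as an absolutely continuous invariant law for the environment
seen from the particle. We shall construct it under the condition
\begin{equation}\label{H}
(\alpha-1)^2+\Big(\frac1\pi\log\frac{\kappa_+}{\kappa_-}\Big)^2<\frac14.\tag{\bf H}
\end{equation}
When $\kappa_+=\kappa_-$, this says $\alpha<3/2$.

With Brownian motion in place of $Z$, \eqref{sde} is the classical diffusion in a random
environment. Its invariant density $\exp(2\int_0^xb)$ is explicit, and this formula underlies
the $(\log t)^2$ localization of Sinai and Brox \cite{Si,Br} and the transient regime with zero
speed \cite{KKS}. No such formula is available for stable noise. On the basis of a one-loop
renormalization group calculation, Fogedby \cite{Fo} predicted that a \emph{weak} random drift
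is irrelevant in dimensions $d>2\alpha-2$, which for $d=1$ means $\alpha<3/2$.

The rigorous homogenization results for such jump processes that we know of rely on some
structure of the medium: periodicity \cite{Fr,CCKW1,KP}, reversibility \cite{RV}, a balanced
kernel \cite{CCKW2,KKM}, or a divergence-free drift \cite{CY,CWY}. On the line the last
condition leaves only constant drifts. Kremp and Perkowski \cite[Remark 7.6]{KP}, who work with
a white noise drift, leave the long time behavior of \eqref{sde} in a non-periodic medium as
an open problem. For comparison, diffusive behavior in an isotropic random drift in $d\geq3$
was obtained in \cite{BK,SZ} by renormalization, under a smallness assumption.

\smallskip
The main features of this paper are the following.
\begin{enumerate}[(i)]
\item The drift can be arbitrarily large, and its law need not have any symmetry.
\item The recurrent and the ballistic regimes are covered by one argument.
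\item The heat kernel estimates hold for all $t>0$ and $x,y\in\R$.
\item For symmetric noise the range of $\alpha$ is optimal.
\end{enumerate}

We use the following notation.
\begin{enumerate}[$\bullet$]
\item The constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, are deterministic.
They may depend on $\alpha,\kappa_\pm$, $r_0$ and the bounds on the drift and its derivatives,
but never on the period $L$ used below.
\item $O(T^{-\infty})$ means $O(T^{-N})$ for every $N$.
\item For an $L$-periodic function, $\langle f\rangle:=L^{-1}\int_0^Lf$. Also
$|x|_L:=\operatorname{dist}(x,L\Z)$.
\item We set
\begin{equation}\label{par}
\mu:=\frac1\pi\log\frac{\kappa_+}{\kappa_-},\quad \zeta:=\alpha-1-\ii\mu,\quad s:=1-|\zeta|,\quad
\gamma:=1-\frac1{2\alpha}+\frac{|\zeta|-(\alpha-1)}{1+2|\zeta|}.
\end{equation}
Thus \eqref{H} means $s>1/2$. It implies $\gamma<1/\alpha$; see \eqref{gam}.
\end{enumerate}

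Here is our main result.

\begin{theorem}\label{main}
Assume {\bf (B)} and \eqref{H}. Then there is a unique stationary invariant density $\rho$.
Moreover, there are constants $v\in\R$, $\delta>0$ and a stationary field $\Lambda\geq1$, with
$\sup_{[0,1]}\Lambda$ having finite moments of all orders, such that the following hold
$\bP$-a.s.
\begin{enumerate}[\bf (a)]
\item (Two-sided estimate) For all $t>0$ and $x,y\in\R$,
\begin{equation}\label{two}
\Lambda(y)^{-1}q_t(y-x-vt)\leq p(t,x,y)\leq\Lambda(y)\,q_t(y-x-vt).
\end{equation}
In particular, $\bE\, p(t,x,y)\asymp q_t(y-x-vt)$ on $(0,\infty)\times\R^2$.
\item (Local limit theorem) For all $t\geq1$ and $x,y\in\R$,
$$
\Big|\frac{p(t,x,y)}{\rho(y)\,q_t(y-x-vt)}-1\Big|\leq\Lambda(y)\,t^{-\delta}.
$$
\item (Moments) $\bE\,\rho(y)^r\leq\e^{C(1+r^2)}$ for all $r,y\in\R$.
\item (Almost sure invariance principle) For every $x\in\R$ and $\eps>0$, $\mP$-a.s.,
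$$
X^x_t=x+vt+Z_t+o(t^{\gamma+\eps})\quad\text{as }t\to\infty.
$$
\item (Velocity) Let $v(\beta)$ be the velocity for the drift $b+\beta$, $\beta\in\R$. The map
$\beta\mapsto v(\beta)$ is increasing, locally bi-Lipschitz, and has exactly one zero.
\end{enumerate}
\end{theorem}

For symmetric noise, \eqref{H} cannot be weakened.

\begin{theorem}\label{sharp}
Let $\kappa_+=\kappa_-$ and $\alpha\in[3/2,2)$. Let $b$ be given by \eqref{alloy}, where
$\varphi\geq0$ is even and not identically zero, and $\xi_0$ is bounded, symmetric and not
a.s.\ zero. Then there is no stationary invariant density, and the upper bound in \eqref{two}
fails for every $v$ and every stationary $\Lambda$ with $\bE\int_0^1\Lambda<\infty$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item By {\bf (a)}, $\int_0^\infty p(t,x,y)\dif t=\infty$ if and only if $v=0$. So under
\eqref{H} there is neither Sinai localization nor a transient regime with zero speed.
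\item If $\kappa_+=\kappa_-$, then $\gamma=1-1/(2\alpha)$. This is the Kesten--Spitzer exponent
\cite{KS} of $\int_0^tb(Z_u)\dif u$ for a centered drift \eqref{alloy}.
\item To first order in $b$, the function $\log\rho$ is the convolution of $b$ with a kernel of
size $|x|^{\alpha-2}$, which is square integrable at infinity exactly when $\alpha<3/2$.
Theorem \ref{dep} shows that, for symmetric noise, the same kernel bounds the derivative of
$\log\rho$ with respect to $b$ \emph{at every periodic drift}, with a constant independent of
the drift. This is our substitute for the formula $\exp(2\int_0^xb)$.
\item The proof uses that $d=1$ and that $J$ does not depend on $x$. We do not know whether
\eqref{H} is optimal when $\kappa_+\neq\kappa_-$.
\end{enumerate}
\end{remark}

Section \ref{S2} is deterministic and contains Theorem \ref{dep}. It uses the extension of
Caffarelli and Silvestre \cite{CS}, in a non-symmetric form (cf.\ \cite{Kw}), and a bilinear
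conservation law related to the Hopf differential and to the Hamiltonian identity of
\cite{CaS}. In Section \ref{S3} we turn this sensitivity bound into concentration estimates,
a scheme familiar from quantitative homogenization \cite{GO}. Theorems \ref{main} and
\ref{sharp} are proved in Sections \ref{S4} and \ref{S5}.

\section{Invariant densities of $\sL^b$ with periodic $b$}\label{S2}

\subsection{Preliminaries}
A hat indicates that $J(z)$ is replaced by $J(-z)$. From \cite{CZ1} we take the short time
estimates
\begin{equation}\label{short}
p(t,x,y)\asymp q_t(y-x),\qquad|\p_xp(t,x,y)|\leq Ct^{-1/\alpha}q_t(y-x),\qquad t\leq1.
\end{equation}
The adjoint $(\sL^b)^*=\hat\sL^{-b}-b'$ is a bounded perturbation of an operator of the same
type. Hence Duhamel's formula and \eqref{short} give $|\p_yp(1,x,y)|\leq Cp(1,x,y)$. It follows
that, for $t\geq1$ and for every non-zero locally integrable invariant density $\rho$,
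\begin{equation}\label{har}
|\p_y\log p(t,x,y)|\leq C,\qquad\rho>0,\qquad|(\log\rho)'|\leq C.
\end{equation}

Define
$$
Kf(x):=\frac1\alpha\int_\R\big(f(x+z)-f(x)\big)zJ(z)\dif z.
$$
Then $K^*=-\hat K$, $\sL^bf=(K+b)f'$ and $(\sL^b)^*g=(\hat Kg-bg)'$.

In the rest of this section $b$ is smooth and $L$-periodic. On the Sobolev spaces of $\R/L\Z$
the operator $\sL^b$ is Fredholm of index zero, and by the maximum principle its kernel
consists of the constants. So there is a unique periodic invariant density $\rho$ with
$\langle\rho\rangle=1$. It is smooth and depends smoothly on $b$. Moreover,
$(\sL^b)^*g=h$ is solvable whenever $\langle h\rangle=0$. Let $w$ be the invariant density
of $\hat\sL^{-b}$ with $\langle w\rangle=1$. Both $b\rho-\hat K\rho$ and $Kw+bw$ are
constant. Testing the first against $w$ and the second against $\rho$ shows that the constants
agree:
\begin{equation}\label{flux}
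b\rho-\hat K\rho=v,\qquad Kw+bw=v,\qquad v=\langle b\rho\rangle.
\end{equation}
The periodic function $\chi(x):=\int_0^x(w-1)$ therefore satisfies
\begin{equation}\label{chi}
\sL^b\chi=v-b.
\end{equation}
A dot will denote the derivative in $\theta$ along a line $b+\theta\dot b$. Differentiating
\eqref{flux} and testing against $\rho$, we get
\begin{equation}\label{lin}
(K+b)\dot w=\dot v-w\dot b,\qquad\dot v=\langle\rho w\dot b\rangle.
\end{equation}

\begin{theorem}\label{dep}
Assume $s>0$. Let $b,\tilde b$ be smooth and $L$-periodic, and let $F$ be either
$\log(\tilde\rho/\rho)$ or $\log(\tilde w/w)$.
\begin{enumerate}[\rm (i)]
\item If $\tilde b-b$ is supported in $\{|\cdot-z|_L\leq r\}$, where $1\leq r\leq L/4$, then
for all $x,x'$,
\begin{equation}\label{key}
|F(x)-F(x')|\leq C_r\|\tilde b-b\|_{C^1}\big((1+|x-z|_L)^{-s}+(1+|x'-z|_L)^{-s}\big).
\end{equation}
\item If $\kappa_+=\kappa_-$, then with a constant $C_0$ depending only on $\alpha$ and
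$\kappa_+$,
$$
|F(x)-F(x')|\leq C_0\int_0^L\big(|x-z|_L^{\alpha-2}+|x'-z|_L^{\alpha-2}\big)|\tilde b-b|(z)\dif z.
$$
\end{enumerate}
\end{theorem}

The point of (i) is that the exponent $s$ does not depend on the drift. We need two lemmas.

\subsection{A conservation law in the half-plane}
Let
$$
k_\mu(z):=c_\mu(1+z^2)^{-(1+\alpha)/2}\e^{\mu\arctan z},
$$
where $c_\mu=c_{-\mu}$ is such that $\int k_\mu=1$. Multiplying $\sL^b$ by a constant changes
neither $\rho$ nor $w$, so in this section we may assume that
$\kappa_\pm=\alpha c_\mu\e^{\pm\pi\mu/2}$. For a smooth $L$-periodic function $g$, and for
$x\in\R$, $y>0$, put
\begin{align*}
\Phi_1(x,y)&:=\int(1+\ii z)\,w(x+yz)\,k_\mu(z)\dif z-\ii vy^{\alpha-1},\\
\Phi_2(x,y)&:=\int(1+\ii z)\,g(x+yz)\,k_{-\mu}(z)\dif z.
\end{align*}
Write $\Phi_j=W_j+\ii Y_j$.

\begin{lemma}\label{hopf}
There is a real function $\Sigma$, smooth for $y>0$ and continuous for $y\geq0$, such that
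\begin{equation}\label{Sig}
\p_y\Sigma-\ii\,\p_x\Sigma=y^{1-\alpha}\Phi_1\Phi_2,\qquad
\p_x\Sigma(\cdot,0)=w\,(bg-\hat Kg),
\end{equation}
and
\begin{equation}\label{ineq}
|\Delta\Sigma|\leq\frac{1-s}{y}\,|\nabla\Sigma|\quad\text{for }y>0.
\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{pear}
\big((1+z^2)k_\mu\big)'=\big(\mu-(\alpha-1)z\big)k_\mu .
\end{equation}
In particular $\int zk_\mu=\tau:=\mu/(\alpha-1)$. Let $D:=\p_x-\ii\p_y$. If
$f\in C_c^\infty(\R)$ and $\Phi=\int(1+\ii z)f(x+yz)k_\mu(z)\dif z$, then by \eqref{pear},
$$
D\Phi=\int(1+z^2)f'(x+yz)k_\mu(z)\dif z=y^{-1}\Im(\zeta\Phi).
$$
The identity between the two outer terms extends to bounded $f$ by dominated convergence, and
it also holds for $\Phi=\ii y^{\alpha-1}$. Thus
\begin{equation}\label{CR}
D\Phi_1=y^{-1}\Im(\zeta\Phi_1),\qquad D\Phi_2=y^{-1}\Im(\bar\zeta\Phi_2).
\end{equation}
Since $\zeta+\bar\zeta=2(\alpha-1)$, we obtain
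\begin{align*}
D(y^{1-\alpha}\Phi_1\Phi_2)
&=y^{-\alpha}\Big[\ii(\alpha-1)\Phi_1\Phi_2
+\frac{(\zeta+\bar\zeta)\Phi_1\Phi_2-\bar\zeta\bar\Phi_1\Phi_2-\zeta\Phi_1\bar\Phi_2}{2\ii}\Big]\\
&=\ii y^{-\alpha}\Re(\zeta\Phi_1\bar\Phi_2).
\end{align*}
The real part vanishes, which is the integrability condition for the first equation in
\eqref{Sig}. The imaginary part gives $\Delta\Sigma=-y^{-\alpha}\Re(\zeta\Phi_1\bar\Phi_2)$.
As $|\nabla\Sigma|=y^{1-\alpha}|\Phi_1||\Phi_2|$, this proves \eqref{ineq}.

As $y\downarrow0$ we have, uniformly in $x$, that $W_1\to w$, $W_2\to g$, and
$$
y^{1-\alpha}(Y_1-\tau W_1)
=y^{1-\alpha}\int(z-\tau)\big(w(x+yz)-w(x)\big)k_\mu(z)\dif z-v\ \to\ Kw-v=-bw.
$$
Likewise $y^{1-\alpha}(Y_2+\tau W_2)\to\hat Kg$. So $\p_y\Sigma$ is at most of order
$y^{1-\alpha}$, which is integrable at $0$, and
$\p_x\Sigma=-y^{1-\alpha}(W_1Y_2+W_2Y_1)\to w(bg-\hat Kg)$.
\end{proof}

\subsection{A boundary estimate}
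The drift does not appear in \eqref{ineq}, and this inequality has explicit barriers.

\begin{lemma}\label{bdry}
Let $s\in(0,1)$. Let $\Sigma$ be bounded and continuous for $y\geq0$, be $C^2$ for $y>0$,
and satisfy \eqref{ineq}. Fix $z\in\R$ and let
$\omega(u):=\sup_{|x-z|\leq u}|\Sigma(x,0)-\Sigma(z,0)|$. Then, with $C_s$ depending only on $s$,
$$
|\Sigma(x,y)-\Sigma(z,0)|\leq C_sr^s\int_r^\infty\frac{\omega(u)}{u^{1+s}}\dif u
\quad\text{whenever }|x+\ii y-z|\leq r.
$$
\end{lemma}

\begin{proof}
We may assume $z=0$ and $\Sigma(0,0)=0$. For $R>0$ let
$\vartheta_R:=\arg\frac{R+x+\ii y}{R-x-\ii y}\in(0,\pi)$. This function is harmonic and
$|\nabla\vartheta_R|=y^{-1}\sin\vartheta_R$. Put
$$
h(\vartheta):=\int_0^\vartheta\big(\cot(u/2)\big)^{1-s}\dif u,\qquad
B_R:=h(\vartheta_R)/h(\pi/2).
$$
Since $h''=-(1-s)h'/\sin\vartheta$, we have $\Delta B_R+(1-s)y^{-1}|\nabla B_R|=0$. Moreover,
$B_R\geq1$ if $|x+\ii y|\geq R$, and $B_R\leq C_s(r/R)^s$ if $|x+\ii y|\leq r\leq R/2$. Let
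$r_k:=2^kr$ and
$$
B:=\omega(r_1)+\sum_{k=1}^{N-1}\omega(r_{k+1})B_{r_k}+\|\Sigma\|_\infty B_{r_N}.
$$
By the triangle inequality, $\Delta B+(1-s)y^{-1}|\nabla B|\leq0$. Hence $U:=\pm\Sigma-B$
satisfies $\Delta U\geq-(1-s)y^{-1}|\nabla U|$. Also $\limsup U\leq0$ at every boundary point
of the upper half-disc of radius $r_N$. By the strong maximum principle, $U\leq0$ in this
half-disc. Letting $N\to\infty$, we find
$|\Sigma(x,y)|\leq C_s\sum_{k\geq1}2^{-ks}\omega(r_k)$ for $|x+\ii y|\leq r$. This implies
the assertion.
\end{proof}

\subsection{Dependence on the drift}

\begin{proof}[Proof of Theorem \ref{dep}]
Replacing $(J,b)$ by $(\hat J,-b)$ exchanges $\rho$ and $w$ and preserves $s$, so it suffices
to consider $w$. Let $\dot b:=\tilde b-b$. We estimate $\dot w$ at an arbitrary point of the
segment from $b$ to $\tilde b$, which we again call $b$.

Let $\phi$ be smooth and periodic with $\langle\phi\rangle=0$. Solve
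$(\sL^b)^*g=-(\phi/w)'$, and subtract a multiple of $\rho$ so that $\langle g\rangle=0$. Then
$bg-\hat Kg-\phi/w$ is a constant. Testing against $w$, we see that it equals
$v\langle g\rangle-\langle\phi\rangle=0$. So by \eqref{lin},
\begin{equation}\label{dual}
\int_0^L\phi\,\frac{\dot w}w=\int_0^Lg\,(K+b)\dot w=-\int_0^Lgw\dot b.
\end{equation}
Let $\Sigma$ be given by Lemma \ref{hopf} for this $g$. Its gradient is periodic in $x$ and
$\p_x\Sigma(\cdot,0)=\phi$, so $\Sigma$ is periodic in $x$. Since $\langle g\rangle=0$ and all
derivatives of $(1+\ii z)k_{-\mu}(z)$ are integrable, $\Phi_2$ decays faster than any power of
$y$ as $y\to\infty$. Hence $\Sigma$ is bounded. Clearly
$\omega(u)\leq\int_0^L|\phi(x')|\1_{\{|x'-z|_L\leq u\}}\dif x'$. By Lemma \ref{bdry}, for all
$z\in\R$ and $R>0$,
\begin{equation}\label{osc}
\sup_{|x+\ii y-z|\leq R}|\Sigma(x,y)-\Sigma(z,0)|
\leq C_s\int_0^L|\phi(x')|\Big(1\wedge\frac R{|x'-z|_L}\Big)^s\dif x'=:\Omega(R).
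\end{equation}

(i) By \eqref{ineq} and the interior gradient estimate for the Laplacian with a bounded first
order term, $|\nabla\Sigma|\leq C\Omega(3r)/y$ on $Q:=[z-r,z+r]\times(0,1]$. By \eqref{har},
$|\Phi_1|\geq W_1\geq c_rw(z)$ on $Q$. Therefore
$$
|\Phi_2|\leq C_r\,y^{\alpha-2}\,\Omega(3r)/w(z)\quad\text{on }Q.
$$
Let $\psi:=w\dot b\,\1_{[z-r,z+r]}$. By \eqref{har},
$\|\psi\|_{C^1}\leq C_rw(z)\|\dot b\|_{C^1}$. The imaginary part of \eqref{CR} reads
$\p_yW_2=\p_xY_2$. Since $\alpha>1$, we get
$$
\Big|\int g\psi\Big|=\Big|\int W_2(x,1)\psi(x)\dif x+\iint_QY_2\,\psi'\dif x\dif y\Big|
\leq C_r\|\dot b\|_{C^1}\Omega(3r).
$$
Insert this in \eqref{dual}, integrate along the segment, and let $\phi$ approximate
$\delta_x-\delta_{x'}$. This yields \eqref{key}.

(ii) Now $\tau=0$ and $s=2-\alpha$, so $y^{-s}(\Sigma(z,y)-\Sigma(z,0))\to g(z)w(z)/s$ as
$y\downarrow0$. By \eqref{osc} with $R=y$,
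$$
|g(z)w(z)|\leq C_s\int_0^L|\phi(x')|\,|x'-z|_L^{\alpha-2}\dif x'.
$$
We conclude as in (i).
\end{proof}

\section{Basic concentration estimates}\label{S3}

For a large integer $L$, let $b_L$ be the drift obtained by repeating
$(\xi_k)_{-L/2<k\leq L/2}$ periodically. It equals $b$ on $[-L/4,L/4]$, and its law is
invariant under integer shifts. Let $\rho_L,w_L,v_L,\chi_L$ be the objects of Section \ref{S2}
for $b_L$.

A tilde will indicate that one of these $L$ variables, say $\xi_k$, has been given another
value. This changes $b_L$ only on $I_k:=\{|\cdot-k|_L\leq r_0+1\}$. The function $F$ of Theorem
\ref{dep} vanishes somewhere, because both densities have mean one. So, whenever $s>0$,
\begin{equation}\label{one}
|F(x)-F(x')|\leq C\big(e_k(x)+e_k(x')\big),\quad|F|\leq C,\quad
\text{where }e_k(x):=(1+|x-k|_L)^{-s}.
\end{equation}

From now until the end of Section \ref{S4} we assume {\bf (B)} and \eqref{H}. Put
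$\eta:=\frac32-s$ and $\gamma_0:=1-\frac1{2\alpha}$. Then
$\frac\alpha2<\alpha-\frac12=\alpha\gamma_0\leq\eta<1$, and hence
\begin{equation}\label{gam}
\gamma_0\leq\gamma=\gamma_0+\frac12\Big(1-\frac{\alpha\gamma_0}\eta\Big)
\leq\frac12+\gamma_0\Big(1-\frac\alpha2\Big)<\frac1\alpha.
\end{equation}

We write $Y\prec a$ if $\|Y\|_{L^r(\bP)}\leq C_{r,\eps}L^\eps a$ for all $r\geq1$ and $\eps>0$,
uniformly in all other parameters. This relation is preserved by products and by maxima over
polynomially many (in $L$) variables. It implies $\bP(|Y|>L^\eps a)=O(L^{-\infty})$.

We use two inequalities for a function $Y$ of independent variables. Suppose that
$|\tilde Y-Y|\leq d_k(\xi)$ for every change of $\xi_k$. Then
\begin{equation}\label{conc}
\|Y-\bE Y\|_{L^r}\leq C_r\Big\|\Big(\sum_kd_k^2\Big)^{1/2}\Big\|_{L^r},\quad r\geq2,
\end{equation}
by \cite[Theorem 2]{BBLM}. If the $d_k$ are constants, then McDiarmid's inequality \cite{Mc}
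gives $\bE\,\e^{r(Y-\bE Y)}\leq\exp(r^2\sum_kd_k^2/8)$ for $r\in\R$.

\begin{lemma}\label{mom}
For all $r,x\in\R$ we have $\bE\,\rho_L(x)^r+\bE\,w_L(x)^r\leq\e^{C(1+r^2)}$. Moreover,
\begin{gather*}
M_L:=\sup_x\max\big\{\rho_L,\rho_L^{-1},w_L,w_L^{-1}\big\}(x)\prec1,\\
H_L:=\sup_{x<x'}\frac{|\int_x^{x'}(\rho_L-1)|+|\int_x^{x'}(w_L-1)|}{(x'-x)^\eta}\prec1.
\end{gather*}
\end{lemma}

\begin{proof}
We treat $\rho_L$, the proof for $w_L$ being the same. For $x,x'\in\Z$ the variable
$\log(\rho_L(x)/\rho_L(x'))$ has mean zero by shift invariance. Since $s>1/2$, we have
$\sum_ke_k(x)^2\leq C$. By \eqref{one} and McDiarmid's inequality,
$\bE(\rho_L(x)/\rho_L(x'))^r\leq\e^{C(1+r^2)}$. By \eqref{har} this extends to all real
$x,x'$. Now $1/\rho_L(x)=\langle\rho_L/\rho_L(x)\rangle$. So Jensen's inequality gives the
moment bound for $|r|\geq1$, and hence for all $r$. Together with \eqref{har}, it yields
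$M_L\prec1$.

For $F=\log(\tilde\rho_L/\rho_L)$ we have $\e^{-F(x)}=\langle\rho_L\e^{F-F(x)}\rangle$. By
\eqref{one},
$$
|\e^{-F(x)}-1|\leq C\big(e_k(x)+\langle\rho_Le_k\rangle\big)
\leq C\big(e_k(x)+M_LL^{-s}\big)\leq CM_Le_k(x).
$$
Thus $|\tilde\rho_L-\rho_L|\leq CM_L^2e_k$. Let $I$ be an interval of length $n\leq L$ with
integer endpoints. Then $\bE\int_I\rho_L=n$ and $\sum_k(\int_Ie_k)^2\leq Cn^{3-2s}$. So
$\int_I(\rho_L-1)\prec n^\eta$ by \eqref{conc}. General intervals are reduced to these by
periodicity and the bound $M_L\prec1$.
\end{proof}

In the next two statements $X$ and $P_t$ refer to the drift $b_L$. Let
$$
m_t(x):=\mE X^x_t-x=\int_0^tP_ub_L(x)\dif u.
$$

\begin{lemma}\label{mean}
For all $t\geq0$, $x,z\in\R$ and $1\leq T\leq L$,
\begin{equation}\label{m}
|m_t(x+z)-m_t(x)|\leq2H_LM_L^2|z|^\eta,\qquad
\sup_{t\leq T}\|m_t-v_Lt\|_\infty\prec T^{\gamma_0}.
\end{equation}
Moreover, there is a constant $v\in\R$ such that $v_L-v\prec L^{(\gamma_0-1)/2}$.
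\end{lemma}

\begin{proof}
(i) The map $x\mapsto X^x_t$ is increasing. By \eqref{chi}, $X_t+\chi_L(X_t)-v_Lt$ is a
martingale. Since $1+\chi_L'=w_L\in[M_L^{-1},M_L]$, it follows that
$\mE|X^{x+z}_t-X^x_t|\leq M_L^2|z|$. Thus
$$
0\leq1+m_t'\leq M_L^2,\qquad m_t=v_Lt+\chi_L-P_t\chi_L.
$$
The first bound in \eqref{m} now follows from the definition of $H_L$ and Jensen's inequality.

(ii) Let $1\leq t\leq L$ and $\ell_k:=\int_0^tP_u\1_{I_k}(x)\dif u$. Take a smooth periodic
$f\geq\1_{I_k}$ with $\int_0^Lf\leq C$, and let $\psi:=(t^{-1}-\sL^{b_L})^{-1}f$. Then
$\ell_k\leq\e\|\psi\|_\infty$. Since $\rho_L$ is invariant,
$$
\int_0^L\Big(\frac{\psi(x)^2}t+\frac12\int\big(\psi(x+z)-\psi(x)\big)^2J(z)\dif z\Big)\rho_L(x)\dif x
=\int_0^Lf\psi\rho_L\leq CM_L\|\psi\|_\infty.
$$
We have $L^{-1}\sum_{j\in\Z}(t^{-1}+|j/L|^\alpha)^{-1}\leq Ct^{1-1/\alpha}$. So, by Fourier
series and the Cauchy--Schwarz inequality, the left side is at least
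$cM_L^{-1}t^{1/\alpha-1}\|\psi\|_\infty^2$. Therefore $\ell_k\leq CM_L^2t^{1-1/\alpha}$. As
$\sum_k\ell_k\leq Ct$, we get $\sum_k\ell_k^2\leq CM_L^2t^{2\gamma_0}$.

(iii) Since $\p_tm=\sL^{b_L}m+b_L$, Duhamel's formula gives
$$
\tilde m_t-m_t=\int_0^tP_u\big[(\tilde b_L-b_L)(1+\tilde m_{t-u}')\big]\dif u.
$$
By \eqref{one}, $\tilde M_L\leq CM_L$. Hence $|\tilde m_t(x)-m_t(x)|\leq CM_L^2\ell_k$, and by
\eqref{conc}, $m_t(x)-\bE m_t(x)\prec t^{\gamma_0}$. The mean $\bE m_t(x)$ is the same for
all $x\in\Z$, and $|m_t'|\leq M_L^2$. Also $\langle\rho_Lm_t\rangle=v_Lt$. Consequently
\begin{equation}\label{m2}
\|m_t-\bE m_t(0)\|_\infty\prec t^{\gamma_0},\qquad v_Lt-\bE m_t(0)\prec t^{\gamma_0}.
\end{equation}
Since $|\p_tm|\leq C$, the second bound in \eqref{m} follows.

(iv) Let $a_t$ be the value of $t^{-1}\bE m_t(0)$ for the original drift $b$. For
$t\leq\sqrt L$, the processes with drifts $b$ and $b_L$ started at $0$ agree on $[0,t]$
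unless $\sup_{u\leq t}|Z_u|\geq L/8$. This has probability $O(tL^{-\alpha})$, so
$|ta_t-\bE m_t(0)|\leq C$. By \eqref{m2},
$$
v_L-a_t\prec t^{\gamma_0-1}\quad\text{for }1\leq t\leq\sqrt L.
$$
Choosing $L=\lceil4t^2\rceil$, we see that $|a_{t'}-a_t|\leq C_\eps t^{\gamma_0-1+\eps}$ for
$t'\in[t,2t]$. Hence $a_t$ converges to some $v$ at this rate. It remains to take $t=\sqrt L$.
\end{proof}

Recall Bernstein's inequality \cite[Lemma 2.1]{vG}: if $N$ is a martingale with $N_0=0$, with
jumps bounded by $a$, and with predictable quadratic variation at most $V$ at time $T$, then
\begin{equation}\label{bern}
\mP\big(\sup\nolimits_{t\leq T}|N_t|\geq r\big)\leq2\exp\big(-r^2/(2V+2ar)\big).
\end{equation}

\begin{proposition}\label{strong}
Let $\eps>0$ and $1\leq T\leq\sqrt L$. Outside a set of environments of probability
$O(L^{-\infty})$,
$$
\sup_x\mP\Big(\sup_{t\leq T}|X^x_t-x-vt-Z_t|>L^\eps T^\gamma\Big)=O(L^{-\infty}).
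$$
\end{proposition}

\begin{proof}
By It\^o's formula, $N_t:=m_{T-t}(X^x_t)-m_T(x)+\int_0^tb_L(X^x_u)\dif u$ is a purely
discontinuous martingale on $[0,T]$. Put $a:=L^{\eps/2}$. By Lemma \ref{mean}, outside a set of
environments of probability $O(L^{-\infty})$ we have, for all $t\leq T$ and $x,z\in\R$,
$$
|X^x_t-x-vt-Z_t-N_t|\leq aT^{\gamma_0},\qquad
|m_t(x+z)-m_t(x)|\leq a\,(|z|^\eta\wedge T^{\gamma_0}).
$$
So the jumps of $N$ are bounded by $aT^\gamma$. Since $2\eta>\alpha$, its predictable quadratic
variation is at most
$$
a^2T\int(|z|^\eta\wedge T^{\gamma_0})^2J(z)\dif z
=Ca^2T^{1+2\gamma_0-\alpha\gamma_0/\eta}=Ca^2T^{2\gamma}.
$$
Now apply \eqref{bern}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

In this section the exponent $\delta>0$ may decrease from line to line.

\subsection{Polynomial distances}
We decompose both the heat kernel and the invariant density at the last jump of an
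intermediate size. The part of the path after this jump is the same in the two
decompositions, so it never has to be computed.

\begin{proposition}\label{near}
Let $T=2^n$ and $L=T^{30}$. Outside a set of environments of probability $O(T^{-\infty})$ we
have $M_L\leq T^{1/10}$ and, for all $t\in[T,2T]$, $y\in[0,1]$ and $|x|\leq T^{10}$,
\begin{equation}\label{nr}
p(t,x,y)=\big(1+O(T^{-\delta})\big)\rho_L(y)\,q_t(y-x-vt).
\end{equation}
\end{proposition}

\begin{proof}
Fix a sufficiently small $\eps>0$. We may assume that $M_L,H_L\leq T^\eps$ and that, for the
drift $b_L$,
\begin{equation}\label{good}
\sup_z\mP\Big(\sup_{u\leq2T}|X^z_u-z-vu-Z_u|>T^{\gamma+\eps}\Big)=O(T^{-\infty}).
\end{equation}
Let $\phi$ be the uniform probability density on an interval of length $1/T$ containing $y$.
By \eqref{har}, in \eqref{nr} we may replace $p(t,x,y)$ by $P_t\phi(x)$ and $\rho_L(y)$ by
$\int\rho_L\phi$. Replacing $b$ by $b_L$ changes $P_t\phi(x)$ by at most
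$CT^2L^{-\alpha}\leq CT^{-28}$, while $\rho_L(y)q_t(y-x-vt)\geq cT^{-25}$. So from now on $X$
and $P_t$ refer to $b_L$.

(i) Let
$$
R:=T^{(\gamma+1/\alpha)/2},\qquad J_R:=J\wedge R^{-1-\alpha},\qquad
\lambda:=\int J_R\asymp R^{-\alpha}.
$$
Write $Z=Z'+Z''$, where $Z''$ is a compound Poisson process with L\'evy density $J_R$,
independent of $Z'$. The jumps of $Z'$ are bounded by $CR$, and $Z'_u$ has mean
$O(uR^{1-\alpha})$ and variance $O(uR^{2-\alpha})$. Put
$$
G(u,z):=\mE\big[\phi(X^z_u);\ Z''\text{ has no jump in }[0,u]\big].
$$
Decomposing at the last jump of $Z''$ before time $t$ gives
\begin{equation}\label{last}
P_t\phi(x)=G(t,x)+\int_0^t\!\!\int\mE\big[J_R(z-X^x_{t-u})\big]\,G(u,z)\dif z\dif u.
\end{equation}
This holds for every $x\in\R$. Integrating it against $\rho_L(x)\dif x$ gives
\begin{equation}\label{last2}
\int\rho_L\phi=\int\rho_L\,G(t,\cdot)+\int_0^t\!\!\int(\rho_L*J_R)(z)\,G(u,z)\dif z\dif u.
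\end{equation}

(ii) Let $\mathcal D:=\{(u,z):u\leq T^\eps R^\alpha,\ |z+vu-y|\leq T^{3\eps}R\}$. We claim
that, uniformly in $u\leq t$, the function $G\1_{\mathcal D^c}(u,\cdot)$ is $O(T^{-\infty})$
both in $L^\infty(\R)$ and in $L^1(\R)$.

Note that $\phi\leq T$. Moreover, given $Z$, the set of $z$ with $\phi(X_u^z)\neq0$ lies within
distance $CT$ of $y-Z_u$. If $u>T^\eps R^\alpha$, the claim follows because
$\e^{-\lambda u}\leq\e^{-cT^\eps}$. Let $u\leq T^\eps R^\alpha$. By \eqref{bern}, the event
$\{|Z'_u|>T^{2\eps}R\}$ contributes $O(T^{-\infty})$ to both norms. On its complement only the
points $z$ with $|z-y|\leq CT$ contribute. For such $z$ with $(u,z)\notin\mathcal D$, they do
so only on the event in \eqref{good}. This proves the claim.

In particular, the first terms on the right of \eqref{last} and \eqref{last2} are
$O(T^{-\infty})$, and both double integrals may be restricted to $\mathcal D$.

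(iii) By integration by parts,
$$
|\rho_L*J_R-\lambda|\leq H_L\int|z|^\eta|J_R'(z)|\dif z\leq C\lambda T^\eps R^{\eta-1}.
$$
So \eqref{last2} yields
\begin{equation}\label{A}
\int\rho_L\phi=\big(1+O(T^{-\delta})\big)\,\lambda\iint_{\mathcal D}G+O(T^{-\infty}).
\end{equation}

(iv) Since $|(\log J_R)'|\leq C/R$, \eqref{good} gives
$$
\mE J_R(z-X^x_{t-u})
=\big(1+O(T^{\gamma+\eps}/R)\big)(J_R*q_{t-u})\big(z-x-v(t-u)\big)+O(T^{-\infty}).
$$
We use the classical bounds $|\p_x\log q_t|\leq Ct^{-1/\alpha}$ and $|\p_t\log q_t|\leq C/t$.
For $t'\asymp T$ we have $J_R*q_{t'}=(1+O(RT^{-1/\alpha}))\lambda q_{t'}$. Indeed, on
$\{|z|\leq T^{1/\alpha}\}$ use the first of these bounds and $\int|z|J_R\leq C\lambda R$. On
the complement use $J_R\leq CT^{-1}q_{t'}$ and $q_{2t'}\leq Cq_{t'}$.

Now $z-x-v(t-u)=(y-x-vt)+(z+vu-y)$. Hence, for $(u,z)\in\mathcal D$,
$$
\mE J_R(z-X^x_{t-u})=\big(1+O(T^{-\delta})\big)\lambda\,q_t(y-x-vt).
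$$
Inserting this in \eqref{last} and comparing with \eqref{A} completes the proof.
\end{proof}

\subsection{Large distances}
We return to the drift $b$. Let $\mathcal T$ be the smallest power of two, above a large
constant, such that the conclusion of Proposition \ref{near} holds for all
$T=2^n\geq\mathcal T$. It has finite moments of all orders. Compare \eqref{nr} for $T$ and
$2T$ at $t=2T$, $x=0$. We find that, along $L=T^{30}$, the functions $\rho_L$ converge on
$[0,1]$ to a limit $\rho$, with $\rho_L/\rho=1+O(T^{-\delta})$. So for $y\in[0,1]$ we have
$\rho(y)+\rho(y)^{-1}\leq C\mathcal T^{1/10}$ and
\begin{equation}\label{llt}
p(t,x,y)=\big(1+O(t^{-\delta})\big)\rho(y)\,q_t(y-x-vt),
\end{equation}
provided that $t\geq\mathcal T$ and $|x|\leq t^9$.

For $t\geq1$, \eqref{short}, \eqref{har} and the boundedness of $b$ give the crude bounds
\begin{equation}\label{crude}
c\,(t+|x-y|)^{-1-\alpha}\leq\mE\,p(1,X^x_{t-1},y)=p(t,x,y)
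\leq C\,\mP\big(|x+Z_t-y|\leq Ct\big).
\end{equation}
Let $h_t(y):=\int p(t,x,y)\dif x$. By \eqref{crude}, the points $|x|>t^9$ contribute
$O(t^{2-9\alpha})$ to this integral. Thus, for $y\in[0,1]$,
\begin{equation}\label{h}
h_t(y)\leq C(1+t)\ \text{ for }t>0,\qquad
h_t(y)=\big(1+O(t^{-\delta})\big)\rho(y)\ \text{ for }t\geq\mathcal T.
\end{equation}

\begin{lemma}\label{far}
If $t\geq\mathcal T^3$ and $y\in[0,1]$, then \eqref{llt} holds for all $x\in\R$.
\end{lemma}

\begin{proof}
Let $\ell:=|x|>t^9$, and let $\phi$ be the uniform probability density on an interval of length
$1/t$ containing $y$. Put $J^>:=J\1_{\{|z|>\ell^{0.9}\}}$, and let $\sigma$ be the time of the
first jump of size larger than $\ell^{0.9}$. Then
$$
P_t\phi(x)=\mE[\phi(X^x_t);\sigma>t]
+\int_0^t\!\!\int\mE\big[J^>(z-X^x_{t-u});\sigma>t-u\big]P_u\phi(z)\dif z\dif u.
$$
We have $\mP(\sigma\leq t)\leq Ct\ell^{-0.9}$. By \eqref{bern}, up to probability
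$O(\ell^{-\infty})$ the process stays within distance $\ell^{0.95}$ of $x$ before
$\sigma\wedge t$. So the first term is $O(\ell^{-\infty})$, and for $|z|\leq\ell^{0.95}$ the
inner expectation equals $(1+O(\ell^{-0.05}))J(-x)$. The remaining $z$ contribute to the inner
integral at most
$$
\|J^>\|_\infty\|\phi\|_\infty\int_{|z|>\ell^{0.95}}\mP(|z+Z_u|\leq Ct)\dif z
\leq Ct^3\ell^{-0.9(1+\alpha)-0.95\alpha}\leq Ct^{-3}J(-x).
$$
The same bound holds with $J(-x)$ in place of $\|J^>\|_\infty$. Finally,
$\int P_u\phi=\int\phi h_u$. We use the first bound in \eqref{h} for $u\leq t^{1/3}$, and the
second one together with \eqref{har} for $u>t^{1/3}$. This gives
$$
p(t,x,y)=\big(1+O(t^{-\delta})\big)\,tJ(-x)\rho(y).
$$
The same argument for the constant drift $v$ gives
$q_t(y-x-vt)=(1+O(t^{-\delta}))\,tJ(-x)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{h} and shift invariance, $\rho(y):=\lim_{t\to\infty}h_t(y)$ exists a.s.\ for all
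$y\in\R$ and defines a stationary field.

{\bf (a)}, {\bf (b)}. Let $y\in[0,1)$. For $t\geq\mathcal T^3$ use Lemma \ref{far}. For
$1\leq t\leq\mathcal T^3$, \eqref{crude} shows that $p(t,x,y)/q_t(y-x-vt)$ lies between
$ct^{-C}$ and $Ct^C$. For $t\leq1$ use \eqref{short}. So both assertions hold with
$\Lambda:=C\mathcal T^C$ on $[0,1)$, extended to a stationary field.

We now check that $\rho$ is the unique stationary invariant density. By {\bf (a)},
$h_t\leq\Lambda$. By shift invariance, $\bE\int_0^1h_t=1$. Also
$h_{t+u}(y)=\int h_t(z)p(u,z,y)\dif z$. Dominated convergence shows that $\bE\int_0^1\rho=1$
and that $\rho$ is invariant. If $\rho_1$ is another stationary invariant density, then by
{\bf (b)},
$$
\rho_1(y)=(1+o(1))\,\rho(y)\int\rho_1(x)\,q_t(y-x-vt)\dif x\quad\text{as }t\to\infty.
$$
The integral tends to $1$ in $L^1(\bP)$ by the mean ergodic theorem, so $\rho_1=\rho$.

{\bf (c)}. This follows from Lemma \ref{mom} and Fatou's lemma.

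{\bf (d)}. Apply Proposition \ref{strong} with $T=2^n$ and $L=T^2$. The processes with drifts
$b$ and $b_L$ agree on $[0,T]$ except with probability $O(TL^{-\alpha})$. This is summable in
$n$, so the Borel--Cantelli lemma applies.

{\bf (e)}. By \eqref{lin},
$\frac{\mathrm d}{\mathrm d\beta}\bE v_L=\bE\langle\rho_Lw_L\rangle$. By Lemma \ref{mom} this
lies in $[c,C]$, uniformly in $L$ and for $\beta$ in bounded sets. Moreover
$\bE v_L\to v(\beta)$, and $|v(\beta)-\beta|\leq\sup|b|$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{S5}

Here $\hat K=K$ and $s=2-\alpha>0$, so \eqref{one} is available, with $S$ a compact interval.
Suppose that the upper bound in \eqref{two} holds with $\bE\int_0^1\Lambda<\infty$. Then
$h_t\leq\Lambda$, and any weak limit of $T^{-1}\int_0^Th_t\dif t$ is a stationary invariant
density. So it suffices to derive a contradiction from the existence of such a density $\rho$.
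We shall show that
$$
\Theta_L:=\arctan(L^{\alpha-1}v_L)
$$
tends to zero in probability, while its variance stays bounded below.

By ergodicity $\rho$ is a.s.\ non-zero, so \eqref{har} holds. Also
$\int\rho(x)(1+|x|)^{-\alpha}\dif x<\infty$ a.s. Hence $b\rho-K\rho$ is well defined. It is
constant in $x$ by invariance, and deterministic by ergodicity. Let $\bar\xi_k:=-\xi_{-k}$.
Then $\bar\xi$ has the law of $\xi$, and $b(x,\bar\xi)=-b(-x,\xi)$. So $\rho(-x,\bar\xi)$ is
also a stationary invariant density, and for it the constant has the opposite sign. Replacing
$\rho$ by the average of the two, we may assume that
\begin{equation}\label{zero}
b\rho=K\rho.
\end{equation}

\smallskip
\emph{Step 1.} Let $A^x_t:=X^x_t-x-Z_t$. We claim that
\begin{equation}\label{hom}
L^{-1}\sup_{|x|\leq L}\ \sup_{t\leq L^\alpha}|A^x_t|\to0\quad
\text{in $\bP\otimes\mP$-probability.}
\end{equation}
Let $\mathbf Q$ be the law under which $(x,\xi)$ has distribution
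$\1_{[0,1)}(x)\rho(x,\xi)\dif x\,\bP(\mathrm d\xi)$ and $X$ starts at $x$. Under $\mathbf Q$
the environment seen from the particle is stationary. By \eqref{zero}, $\alpha b=b_1+b_2$,
where for $R>0$,
$$
b_1(x):=\lim_{\eps\downarrow0}\int_{\eps<|z|\leq R}\frac{\rho(x+z)}{\rho(x)}zJ(z)\dif z,\qquad
b_2(x):=\int_{|z|>R}\frac{\rho(x+z)-1}{\rho(x)}zJ(z)\dif z.
$$
The limit is uniform by \eqref{har}. By the mean ergodic theorem,
$\mE_{\mathbf Q}|b_2(x)|=o(R^{1-\alpha})$ as $R\to\infty$.

For $b_1$ we use the forward--backward argument of Lyons and Zheng \cite{LZ}. The sum of the
jumps of $X$ with size in $(\eps,R]$ is a martingale. The time-reversed process is Markov, and
its jump measure is the transpose of $\rho(x)J(y-x)\dif x\dif y$. So it jumps by $z$ at rate
$\rho(x+z)J(z)/\rho(x)$, and the same sum for it has as compensator the time integral of the
truncated integral defining $b_1$. Under $\mathbf Q$, both martingales have second moment at
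most $CtR^{2-\alpha}$ at time $t$. Doob's inequality, followed by $\eps\downarrow0$, gives
$$
\mE_{\mathbf Q}\sup_{u\leq t}|A^x_u|\leq C(tR^{2-\alpha})^{1/2}+t\cdot o(R^{1-\alpha}).
$$
Take $t=L^\alpha$ and $R=\theta L$, let $L\to\infty$, and then let $\theta\downarrow0$. Since
$\rho>0$, we get $L^{-1}\sup_{t\leq L^\alpha}|A^x_t|\to0$ in probability when $x$ is uniform in
$[0,1)$ and independent of $(\xi,Z)$. Apply this to integer translates with spacing of order
$\eps L$. Since $x\mapsto X^x_t$ is increasing, \eqref{hom} follows.

\smallskip
\emph{Step 2: $\Theta_L\to0$ in probability.} Let
$\sigma:=L^\alpha\wedge\inf\{t:|Z_t|\geq L/16\}$. On every interval of length $L/2$ centered
at an integer, $b_L$ has the same law as $b$. We cover a period by boundedly many intervals of
length $L/8$ and use \eqref{hom}. This shows that, for the drift $b_L$,
$L^{-1}\sup_x\sup_{t\leq\sigma}|A^x_t|\to0$ in probability.

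Fix $\eps>0$ and let $\sigma_x:=\sigma\wedge\inf\{t:|A^x_t|\geq\eps L\}$. With
$\bP$-probability tending to one, $\inf_x\mE\sigma_x\geq cL^\alpha$, where $c$ does not depend
on $\eps$. By \eqref{chi},
$$
v_L\,\mE\sigma_x=\mE A^x_{\sigma_x}+\mE\chi_L(X^x_{\sigma_x})-\chi_L(x).
$$
Taking for $x$ a maximum point and then a minimum point of $\chi_L$, we get
$|v_L|\leq c^{-1}\eps L^{1-\alpha}$.

\smallskip
\emph{Step 3: $\bP(\rho_L(0)\geq c)\geq0.8$ for some $c>0$ and all large $L$.} Let
$I:=(-L/4,L/4)$. Let $U(x)$ be the expected time that $X^x$ spends in $[0,1]$ before leaving
$I$. It is the same for $b$ and $b_L$. When the periodic process is started from
$\rho_L\dif x$, the jumps from $[L,2L]$ arrive in $I$ with space-time intensity at least
$cL^{-\alpha}$. Count only the paths that have stayed in $I$ since such a jump. By the L\'evy
system formula,
\begin{equation}\label{in}
\int_0^1\rho_L\geq cL^{-\alpha}\int_IU.
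\end{equation}

Now consider the drift $b$, and let $T:=\theta L^\alpha$. Call a path started at $x$ \emph{bad}
if $\rho(x)>N$ or $\sup_{t\leq T}|X^x_t-x|>L/10$. A path that is not bad and visits $[0,1]$
before time $T$ stays in $I$ up to time $T$. By the invariance of $\rho$,
$$
N\int_IU\geq T\int_0^1\rho-\mathcal R,\qquad
\mathcal R:=\int_0^T\!\!\int\rho(x)\,\mP(X^x_t\in[0,1],\ \text{bad})\dif x\dif t.
$$
By shift invariance, $\bE\mathcal R=T\,\mathbf Q(\text{bad})$. By Step 1,
$\limsup_L\mathbf Q(\text{bad})$ is as small as we wish if $N$ is large and $\theta$ is small.
Since $\int_0^1\rho>0$ a.s., the claim follows from \eqref{in}, \eqref{har} and Markov's
inequality.

\smallskip
\emph{Step 4.} We have $w_L(\cdot,\xi)=\rho_L(\cdot,-\xi)$, and $\bE\rho_L(0)\leq C$ by
\eqref{har}. By Steps 2 and 3, for suitable constants and large $L$ the event
$$
E:=\big\{c\leq\rho_L(0),w_L(0)\leq C,\ \ L^{\alpha-1}|v_L|\leq1\big\}
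$$
has probability at least $1/2$. By \eqref{lin},
$$
\p_{\xi_0}(L^{\alpha-1}v_L)=L^{\alpha-2}\int\rho_Lw_L\varphi\geq0.
$$
Start from a configuration in $E$ and vary $\xi_0$ in $S$. By \eqref{one} and \eqref{har}, this
derivative remains comparable to $L^{\alpha-2}$. Hence $L^{\alpha-1}v_L$ remains bounded, and
$\p_{\xi_0}\Theta_L\geq cL^{\alpha-2}$. If $\tilde\xi_0$ is an independent copy of $\xi_0$,
then
$$
2\operatorname{Cov}(\Theta_L,\xi_0)=\bE\big[(\xi_0-\tilde\xi_0)(\Theta_L-\tilde\Theta_L)\big]
\geq cL^{\alpha-2}\,\bE\big[(\xi_0-\tilde\xi_0)^2;E\big]\geq c'L^{\alpha-2}.
$$
By shift invariance the same holds for each of the $L$ variables $\xi_k$. Bessel's inequality
gives $\operatorname{Var}\Theta_L\geq cL^{2\alpha-3}\geq c$. Since $\Theta_L$ is bounded, this
contradicts Step 2. \qed

\end{document}
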